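\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mZ{{\mathbb Z}}
\def\mC{{\mathbb C}}
\def\cM{{\mathcal M}}

\begin{document}

\title[A simply connected surface with $p_g=23$ and $K^2=199$]
{A simply connected surface of general type with $p_g=23$, $K^2=199$
and positive signature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J29; Secondary 14E20, 14F35, 57K40}

\keywords{geography, positive signature, abelian cover, surface of general type}

\maketitle

The geography problem for simply connected surfaces asks which pairs
$(\chi,K^2)$ belong to a simply connected minimal complex surface of general
type. Its hardest part is the region $K^2>8\chi$, where the signature
$\sigma=K^2-8\chi$ is positive. Bogomolov conjectured that this region is empty.
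It is now known to contain many surfaces with very large invariants, but little
is known when $\chi$ is small. In this paper we construct two simply connected
surfaces in this region with second Betti number less than $100$. They are given
by explicit equations, and the proofs use no computer calculation.

Both surfaces come from $(\mZ/6\mZ)^2$-covers of a ruled surface, branched along
four sections and along components of fibers. The ruled surface is obtained from
the universal family of four-pointed rational curves by a base change of degree
$6$. We choose the base change so that its monodromy is primitive and the cover
has six ordinary double points, all on one fiber. Resolving them lowers the
signature by only $6$. In return, this fiber forces the relations in the
fundamental group to be invariant under the monodromy of the whole universal
family. Relations coming from different singular fibers can then be combined,
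and together they kill the group.

\begin{theorem}
\label{thm-main}
There are simply connected minimal complex surfaces of general type with
\[
 (p_g,K^2,\sigma)=(23,199,7)
 \qquad\text{and}\qquad
 (p_g,K^2,\sigma)=(27,238,14).
\]
They are homeomorphic to $47\,\mP^2\sharp 40\,\overline{\mP}^2$ and
$55\,\mP^2\sharp 41\,\overline{\mP}^2$, respectively.
\end{theorem}

\subsubsection*{Remark}
The first simply connected surfaces of general type with $\sigma>0$ are due to
Moishezon and Teicher~\cite{MT}. Further ones were found by Chen~\cite{Chen} and
Urz\'ua~\cite{U1}, among others, and Roulleau and Urz\'ua~\cite{RU} proved that
the ratios $K^2/\chi$ are dense in $[8,9]$. These constructions produce very
large invariants. In signature zero, the fake quadrics with finite fundamental
group of Borisov--Rito~\cite{BR} and Szab\'o~\cite{Sz} have universal covers with
$\chi=4000$ and $\chi=875$.

The closest work is that of Baykur~\cite{Bay}, who resolves singular ball
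quotients. He obtains a small simply connected surface with $\sigma=0$, and a
surface with $\chi=7$, $\sigma=1$ and finite fundamental group. If that group has
order $n$, the universal cover has $(\chi,\sigma)=(7n,n)$. We have not determined
$n$, but whatever its value, that cover has either $\sigma\le3$ or $\chi\ge28$.
The surfaces of Theorem~\ref{thm-main} have $(\chi,\sigma)=(24,7)$ and $(28,14)$.
As far as we know, they are the first simply connected surfaces with
$\chi\le 28$ and $\sigma\ge5$. We do not determine the least $\chi$ for which
positive signature is possible.

Abelian covers of the complete quadrilateral go back to Hirzebruch~\cite{Hir},
the use of base change in geography to Sommese~\cite{Som}, and covers branched
along arrangements of sections and fibers were studied by Urz\'ua~\cite{U2}.
Our computation of the fundamental group is of Zariski--van Kampen type.

\section{Main construction}

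Put $P=27(5t^2+18t-27)$ and $Q=t^2+2t-9$. Then
\[
 Q^3-P=t^3(t+5)^2(t-4).
\]
Let $\alpha,\beta$ be the roots of $P$ and $\delta_1,\delta_2$ the roots of $Q$.
The map $\varphi=P/Q^3\colon\mP^1\to\mP^1$ has degree $6$. Over
$a_1=0$, $a_2=1$ and $a_3=\infty$ its ramification indices are $(4,1,1)$,
$(3,2,1)$ and $(3,3)$. By the Hurwitz formula it is unramified elsewhere.
Let $T=\varphi^{-1}\{0,1,\infty\}$, a set of eight points, and let $w_p$ be the
ramification index at $p\in T$.

On $Y=\mP^1\times\mP^1$, with coordinates $(x,t)$, consider the four sections
\[
 S_i=\{x=a_i\}\quad(i=1,2,3),\qquad S_4=\{x=\varphi(t)\}
\]
of the projection to the $t$-line. Let $S=S_1+S_2+S_3+S_4$, let $F$ be the class
of a fiber, and let $U\subset Y$ be the complement of $S$ and of the eight fibers
over $T$.

If $\varphi(p)=a_i$, then $S_4$ meets $S_i$ at $(a_i,p)$. Put $z=x$, $x-1$ or
$1/x$ according as $i=1$, $2$ or $3$. We can choose a local coordinate $s$ on the
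$t$-line at $p$ so that $S_i=\{z=0\}$ and $S_4=\{z=s^{w_p}\}$. Let
$\varepsilon\colon Z\to Y$ be the blow-up of the eight ideals $(z,s^{w_p})$.
The fiber of $Z$ over $p$ is $L_p+R_p$, where $L_p$ is the proper transform of the
old fiber and $R_p$ is the exceptional curve. These two curves meet at one point
$o_p$, near which $Z$ has the equation $z\eta=s^{w_p}$. Away from the points
$o_p$ the surface $Z$ is smooth.

We keep the names $S_i$ and $S$ for the proper transforms. The four sections are
now disjoint and avoid the points $o_p$. The curve $R_p$ meets $S_i$ and $S_4$
transversally, and $L_p$ meets the other two sections transversally. We have
\begin{equation}
\label{eq-int}
 S_j^2=-6\quad(j=1,\dots,4),\qquad L_p\cdot R_p=-L_p^2=-R_p^2=1/w_p .
\end{equation}
On $Y$ the divisor $K_Y+\frac12S$ is numerically equivalent to $F$. Since
$K_Z=\varepsilon^*K_Y+\sum w_pR_p$ and $\varepsilon^*S=S+\sum 2w_pR_p$, we get
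\begin{equation}
\label{eq-KZ}
 K_Z\equiv F-\tfrac12S .
\end{equation}

Next we define the cover. Let $G=(\mZ/6\mZ)^2$ and
\[
 g_1=g_2=(1,0),\qquad g_3=(4,5),\qquad g_4=(0,1).
\]
For $p$ over $a_i$ put $c_p=g_i+g_4$, and let $r_p$ be the order of $c_p$.
Thus $c_p=(1,1)$ and $r_p=6$ over $0$ and $1$, while $c_p=(4,0)$ and $r_p=3$ over
$\infty$. We use one of the two systems of integers $k_p$ in
Table~\ref{table-data}. There $u_p$ and $v_p$ are the denominators of the fractions
$k_p/r_p$ and $(k_p+w_p)/r_p$ in lowest terms.

\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc|ccc|c}
 & $p$ & $\infty$ & $\alpha$ & $\beta$ & $0$ & $-5$ & $4$ & $\delta_1,\delta_2$\\
\hline
 & $\varphi(p)$ & $0$ & $0$ & $0$ & $1$ & $1$ & $1$ & $\infty$\\
 & $w_p$ & $4$ & $1$ & $1$ & $3$ & $2$ & $1$ & $3$\\
 & $r_p$ & $6$ & $6$ & $6$ & $6$ & $6$ & $6$ & $3$\\
\hline
Case I & $k_p$ & $2$ & $0$ & $3$ & $0$ & $4$ & $3$ & $0$\\
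 & $(u_p,v_p)$ & $(3,1)$ & $(1,6)$ & $(2,3)$ & $(1,2)$ & $(3,1)$ & $(2,3)$ & $(1,1)$\\
\hline
Case II & $k_p$ & $0$ & $2$ & $3$ & $0$ & $4$ & $3$ & $0$\\
 & $(u_p,v_p)$ & $(1,3)$ & $(3,2)$ & $(2,3)$ & $(1,2)$ & $(3,1)$ & $(2,3)$ & $(1,1)$
\end{tabular}
\medskip
\caption{The eight special fibers}
\label{table-data}
\end{table}

The group $H_1(U;\mZ)$ is generated by the meridians $m_j$ of the $S_j$ and the
meridians $f_p$ of the fibers of $Y$ over $T$. The two rulings of $Y$ give its
defining relations
\begin{equation}
\label{eq-H1}
 m_1+m_2+m_3+m_4=0,\qquad 6m_4+\sum_{p\in T}f_p=0 .
\end{equation}
In both cases $\sum g_j=0$ and $\sum k_pc_p=12\cdot(1,1)=0$. Hence there is a
surjection
\[
 \theta\colon\pi_1(U)\to G,\qquad \theta(m_j)=g_j,\quad\theta(f_p)=k_pc_p .
\]
Let $\pi\colon\overline X\to Z$ be the normal $G$-cover defined by $\theta$.
Explicitly, $\overline X$ is the normalization of $Z$ in the field
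$\mC(x,t,y_1,y_2)$, where
\[
 y_1^6=x(x-1)H,\qquad y_2^6=(Q^3x-P)H,\qquad
 H=\prod_{p\in T\setminus\{\infty\}}(t-p)^{k_p}.
\]

We now find the singular points of $\overline X$. A small neighborhood of $o_p$
meets $U$ in a set which is homotopy equivalent to a torus. We identify its
fundamental group with $\mZ^2$ by the winding numbers of $(s,z)$. The meridians
of $L_p$ and $R_p$ are $(1,0)$ and $(1,w_p)$. The class $(0,1)$ is a loop in a
fiber which encloses $S_i$ and $S_4$. So $\theta$ sends $(a,b)$ to
$(ak_p+b)c_p$, and its kernel on this local group is
\begin{equation}
\label{eq-lattice}
 \Lambda_p=\mZ\,(1,-k_p)+\mZ\,(0,r_p).
\end{equation}
In this basis of $\Lambda_p$ the two meridians have coordinates $(1,k_p/r_p)$ and
$(1,(k_p+w_p)/r_p)$. It follows that $\pi$ has ramification indices $u_p$ and
$v_p$ over $L_p$ and $R_p$. There are $36/r_p$ points over $o_p$. At each of them
$\overline X$ is toric, and its cone is spanned by two primitive vectors of
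$\Lambda_p$ with determinant $u_pv_pw_p/r_p$. By Table~\ref{table-data} this
determinant is $2$ for $p=\infty$ and $1$ for every other $p$.

At a point where $S_j$ meets $L_p$ or $R_p$, the two inertia groups have trivial
intersection. Indeed $\langle g_j\rangle\cap\langle(1,1)\rangle=0$ for all $j$,
and $\pi$ is not branched along the fibers over $\delta_1,\delta_2$. So
$\overline X$ is smooth over these points. Therefore the singularities of
$\overline X$ are exactly six $A_1$ points, lying over $o_\infty$. Let
$\widetilde X\to\overline X$ be the minimal resolution.

In Case I we have $\pi^*R_\alpha=6E$, where $E\to R_\alpha$ is a cyclic cover of
degree $6$, totally ramified over the two points on $S_1$ and $S_4$ and unramified
elsewhere. So $E$ is a smooth rational curve, and $E^2=R_\alpha^2=-1$. In Case I
let $X$ be the surface obtained from $\widetilde X$ by contracting $E$. In Case II
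let $X=\widetilde X$.

\begin{proposition}
\label{prop-invariants}
The surface $X$ is minimal and of general type. In Case~I it has $K_X^2=199$ and
Euler number $e(X)=89$. In Case~II it has $K_X^2=238$ and $e(X)=98$.
\end{proposition}

\begin{proof}
Put
\[
 V=\sum_{p\in T}\Bigl(\bigl(1-\tfrac1{u_p}\bigr)L_p
   +\bigl(1-\tfrac1{v_p}\bigr)R_p\Bigr),
\]
and let $\nu$ be the sum of the coefficients of $V$. Then $\nu=5$ in Case I and
$\nu=16/3$ in Case II. Each $g_j$ has order $6$, so the ramification formula and
\eqref{eq-KZ} give $K_{\overline X}\equiv\pi^*A$ with
\[
 A=\tfrac13S+F+V\equiv K_Z+\tfrac56S+V .
\]
By \eqref{eq-int} we have $(\frac13S+F)^2=0$. Also $S\cdot V=2\nu$. Since the
resolution is crepant,
\[
 K_{\widetilde X}^2=36A^2
 =48\nu-\sum_{p\in T}\frac{36}{w_p}\Bigl(\frac1{u_p}-\frac1{v_p}\Bigr)^2 .
\]
The sum is $4+25+1+3+8+1=42$ in Case I and $4+1+1+3+8+1=18$ in Case II.
So $K_{\widetilde X}^2$ is $198$ or $238$, and $K_X^2$ is $199$ or $238$.

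A fiber of $\overline X$ over a point outside $T$ has Euler number
$36\cdot(-2)+4\cdot6=-48$. The preimage of $L_p\setminus\{o_p\}$ has Euler number
$-36/u_p+2\cdot 6/u_p=-24/u_p$, and similarly for $R_p$. Hence
\[
 e(\overline X)=(2-8)(-48)
 +\sum_{p\in T}\Bigl(\frac{36}{r_p}-\frac{24}{u_p}-\frac{24}{v_p}\Bigr)
 =288+60-24(16-\nu).
\]
This is $84$ in Case I and $92$ in Case II. The resolution adds $6$, and the
contraction of $E$ subtracts $1$. So $e(X)$ is $89$ or $98$.

It remains to see that $K_X$ is nef. Put $A'=A-\frac16R_\alpha$ in Case I and
$A'=A$ in Case II. Then $K_X$ and $A'$ have numerically equivalent pull-backs to
$\widetilde X$. We have $A'=\frac13S+F+V'$, where $V'$ is supported on the special
fibers and all its coefficients lie in $[0,\frac23]$. Thus $A'$ is effective, and
it suffices to test it on its components. Clearly $A'\cdot F>0$. If $C$ is $L_p$ or
$R_p$, then
\[
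 A'\cdot C\ \ge\ \frac23-\frac2{3w_p}\ \ge\ 0 .
\]
All four components over $p=\beta$ and $p=4$ have coefficient at least $\frac12$
in $V'$, so
\[
 A'\cdot S_j\ \ge\ -2+1+\tfrac12+\tfrac12=0 .
\]
Hence $K_X$ is nef. As $K_X^2>0$, the surface is minimal and of general type.
\end{proof}

\subsection*{Proof of $\pi_1(X)=1$}

We may work with $\widetilde X$, since $\pi_1(X)=\pi_1(\widetilde X)$. The preimage
of $U$ is a Zariski open subset of $\widetilde X$ with fundamental group
$\ker\theta$, so there is a surjection $\ker\theta\to\pi_1(\widetilde X)$. Let $N$
be its kernel. The action of $G$ extends to $\widetilde X$, so $N$ is normal in
$\pi_1(U)$. With $\Pi=\pi_1(U)/N$ we have an exact sequence
\begin{equation}
\label{eq-exact}
 1\to\pi_1(\widetilde X)\to\Pi\to G\to1 .
\end{equation}
The group $N$ contains the sixth power of every meridian of $S_j$. It also contains
the image of every lattice $\Lambda_p$ of \eqref{eq-lattice}. Indeed, each
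connected component of the preimage of $o_p$ in $\widetilde X$ is a point or a
$(-2)$-curve, and so has a simply connected neighborhood.

\begin{proposition}
\label{prop-group}
The group $\Pi$ is abelian of order at most $36$.
\end{proposition}

\begin{proof}
\emph{Step 1: the universal family.} Let
\[
 \cM=\{(x,\lambda)\in\mC^2\mid \lambda\ne0,1,\ \ x\ne0,1,\lambda\}.
\]
This is a fiber bundle over $\mC\setminus\{0,1\}$, and its fiber over
$\lambda=\frac12$ is $\Phi=\mC\setminus\{0,\frac12,1\}$. The base is aspherical, so
$\pi_1(\Phi)$ is a normal subgroup of $\pi_1(\cM)$. The map
$(x,t)\mapsto(x,\varphi(t))$ makes $U$ an unramified cover of $\cM$ of degree $6$,
pulled back from the base. After choosing a lift of the base point we have
\[
 \pi_1(\Phi)\subset\pi_1(U)\subset\pi_1(\cM).
\]

The subgroup $\pi_1(U)$ is maximal in $\pi_1(\cM)$, because the monodromy group of
$\varphi$ is primitive. Indeed, that group contains permutations of cycle types
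$(3,2,1)$ and $(4,1,1)$. The first cannot preserve a partition into three pairs,
since it would permute the pairs cyclically and have no fixed point. The second
cannot preserve a partition into two triples, since it has a fixed point and would
therefore preserve each triple.

For $i=1,2$ let $D_i$ be the disc $|x-a_i|\le\frac34$. Take as base point of $\cM$
a point $(x_0,\frac12)$ with $x_0\in\partial D_1\cap\partial D_2$. Let
$\gamma_i\in\pi_1(\Phi)$ be the loop $\partial D_i$. Let $\tau_i\in\pi_1(\cM)$ be
the loop on which $x=x_0$ and $\lambda$ runs around the circle
$|\lambda-a_i|=\frac12$. Both are oriented positively. By van Kampen's theorem,
$\pi_1(\Phi)$ is generated by the inner and outer subgroups
\[
 I_i=\pi_1(\Phi\cap D_i),\qquad O_i=\pi_1(\Phi\setminus\operatorname{int}D_i).
\]
While $\lambda$ runs around its circle, we can keep the outside of $D_i$ fixed. We
can also rotate $D_i$ about $a_i$ together with $\lambda$, in which case the base
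point traces the loop $\tau_i\gamma_i$. These two motions show that
\begin{equation}
\label{eq-twist}
 \tau_i \text{ commutes with } O_i,\qquad
 \tau_i\gamma_i \text{ commutes with } I_i .
\end{equation}
In particular $\tau_i$ commutes with $\gamma_i$.

Let $p\in T$ lie over $a_i$, with $i=1$ or $2$. The map $U\to\cM$ is given near
$o_p$ by $x-a_i=z$ and $\lambda-a_i=s^{w_p}$. So it sends a small neighborhood of
$o_p$ in $U$ into the region $0<|\lambda-a_i|<|x-a_i|<1$, whose fundamental group
has the basis $\tau_i,\gamma_i$. Join that neighborhood to the base point by a path
in $U$. Then there is $h_p\in\pi_1(\cM)$ such that the local classes $(1,0)$ and
$(0,1)$ become $h_p\tau_i^{w_p}h_p^{-1}$ and $h_p\gamma_ih_p^{-1}$.
By \eqref{eq-lattice},
\begin{equation}
\label{eq-rel}
 h_p\,\tau_i^{w_p}\gamma_i^{-k_p}\,h_p^{-1}\in N,\qquad
 h_p\,\gamma_i^{6}\,h_p^{-1}\in N .
\end{equation}

For every $p\in T$, the element $(1,-k_p)$ of $\Lambda_p$ projects to a small loop
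around $p$. These loops normally generate
$\pi_1(\mP^1\setminus T)=\pi_1(U)/\pi_1(\Phi)$. Therefore
\[
 \Pi=\pi_1(\Phi)/N_0,\qquad\text{where } N_0=N\cap\pi_1(\Phi).
\]

\smallskip
\emph{Step 2: $N_0$ is normal in $\pi_1(\cM)$.} Take $p=\infty$, so that $i=1$ and
$w_p=4$. Write $h=h_p$, $\tau=h\tau_1h^{-1}$ and $\gamma=h\gamma_1h^{-1}$. Since the
ramification index is $4$, a power $\tau^n$ lies in $\pi_1(U)$ only if $4$ divides
$n$. In particular $\tau^6\notin\pi_1(U)$.

By \eqref{eq-twist}, conjugation by $\tau^6$ is the identity on $hO_1h^{-1}$, and on
$hI_1h^{-1}$ it agrees with conjugation by $\gamma^{-6}$. These two subgroups
generate $\pi_1(\Phi)$, and $\gamma^6\in N_0$ by \eqref{eq-rel}. So $y$ and
$\tau^6y\tau^{-6}$ have the same image in $\Pi$ for every $y\in\pi_1(\Phi)$. Hence
$\tau^6$ normalizes $N_0$. The normalizer of $N_0$ thus strictly contains the
maximal subgroup $\pi_1(U)$, and so it is all of $\pi_1(\cM)$.

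\smallskip
\emph{Step 3: $\Pi$ is abelian.} Let $p$ lie over $a_i$, with $i=1$ or $2$, and put
\[
 \xi=\tau_i^{w_p}\gamma_i^{-k_p}=(\tau_i\gamma_i)^{w_p}\gamma_i^{-(k_p+w_p)} .
\]
For $y\in\pi_1(\Phi)$, the commutator of $h_p\xi h_p^{-1}$ and $h_pyh_p^{-1}$ lies
in $N$ by \eqref{eq-rel}. It also lies in the normal subgroup $\pi_1(\Phi)$, hence
in $N_0$. By Step 2 we may remove the conjugation by $h_p$, so $[\xi,y]\in N_0$.
Now \eqref{eq-twist} gives the following relations in $\Pi$:
\[
 \gamma_i^{k_p}\text{ commutes with }O_i,\qquad
 \gamma_i^{k_p+w_p}\text{ commutes with }I_i .
\]
As $p$ runs over $\varphi^{-1}(a_i)$, the exponents take these values:
\[
\begin{array}{l|c|c}
 & k_p & k_p+w_p\\ \hline
 i=1,\ \text{Case I} & 2,\,0,\,3 & 6,\,1,\,4\\
 i=1,\ \text{Case II} & 0,\,2,\,3 & 4,\,3,\,4\\
 i=2,\ \text{both cases} & 0,\,4,\,3 & 3,\,6,\,4
\end{array}
\]
Each of the six triples has greatest common divisor $1$. So in $\Pi$ the element
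$\gamma_i$ commutes with both $O_i$ and $I_i$. That is, $\gamma_1$ and $\gamma_2$
are central in $\Pi$.

Let $\mu$ be a simple loop around $\frac12$ in $D_1\cap D_2$. Then $I_i$ is
generated by $\mu$ and $\gamma_i$, and $\pi_1(\Phi)$ is generated by $I_1$ and
$I_2$. So $\Pi$ is generated by $\mu$ and two central elements, and it is abelian.

\smallskip
\emph{Step 4: the order of $\Pi$.} By Step 3, $\Pi$ is a quotient of $H_1(U;\mZ)$.
By Step 1 it is generated by $m_1$, $m_2$ and $m_4$. In $\Pi$ we have $6m_j=0$, and
\eqref{eq-lattice} gives $f_p=k_p(m_i+m_4)$ for $p$ over $a_i$. In both cases the
$k_p$ add up to $5$ over $a_1$, to $7$ over $a_2$ and to $0$ over $a_3$. The second
relation in \eqref{eq-H1} therefore reads
\[
 0=5(m_1+m_4)+7(m_2+m_4)=m_2-m_1 .
\]
So $\Pi$ is generated by $m_1$ and $m_4$, each of order dividing $6$.
\end{proof}

Since $|G|=36$, Proposition~\ref{prop-group} and \eqref{eq-exact} show that $X$ is
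simply connected. In particular $q(X)=0$. By Proposition~\ref{prop-invariants} and
the formulas $12\chi=K^2+e$ and $3\sigma=K^2-2e$, we have $(\chi,\sigma)=(24,7)$ in
Case I and $(\chi,\sigma)=(28,14)$ in Case II. Hence $p_g$ is $23$ or $27$, and
$(b_2^+,b_2^-)$ is $(47,40)$ or $(55,41)$. Neither signature is divisible by $8$, so
both intersection forms are odd. They are indefinite, hence diagonal. By Freedman's
theorem~\cite{Fr}, a smooth closed simply connected $4$-manifold is determined up to
homeomorphism by its intersection form. This completes the proof of
Theorem~\ref{thm-main}.

\end{document}
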